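\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\m{\mathfrak m}
\def\LL{\mathcal L}
\def\geq{\geqslant}
\def\leq{\leqslant}

\subjclass[2020]{Primary 32S05; Secondary 13H15}

\begin{document}

\title[A converse to Teissier's inequalities]{Sectional Milnor numbers, {\L}ojasiewicz exponents and a converse to Teissier's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The consecutive quotients of the sequence $\mu^*$ of an isolated hypersurface singularity in $\C^n$ are non-decreasing, by a theorem of Teissier. We prove the converse up to an additive constant: a sequence of positive integers starting with $1$ is a sequence $\mu^*$ as soon as each quotient exceeds the previous one by a constant depending only on $n$. It follows that almost all log-convex sequences are sequences of sectional Milnor numbers, and of mixed multiplicities of ideals of $\O_n$. For $n\geq 3$ the constant cannot be zero.
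\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\C^n,0)\to(\C,0)$ be an analytic germ with an isolated critical point. Teissier attached to $f$ in \cite{T73} the sequence
$$
\mu^*(f)=\big(\mu^{(0)}(f),\mu^{(1)}(f),\dots,\mu^{(n)}(f)\big),
$$
where $\mu^{(i)}(f)$ is the Milnor number of the restriction of $f$ to a general linear subspace of dimension $i$. Thus $\mu^{(0)}(f)=1$, the multiplicity of $f$ is $\mu^{(1)}(f)+1$, and $\mu^{(n)}(f)$ is the Milnor number $\mu(f)$. He showed that $\mu^{(i)}(f)=e_i(J(f))$. Here $J(f)$ is the Jacobian ideal in the ring $\O_n$ of analytic germs, and $e_i(I)$ is the mixed multiplicity of $i$ copies of $I$ and $n-i$ copies of the maximal ideal $\m$. The constancy of $\mu^*$ in a family is equivalent to Whitney equisingularity \cite{T73,BS}.

Teissier proved in \cite{T77} that $\mu^*(f)$ is log-convex, that is,
\begin{equation}\label{logconvex}
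\frac{\mu^{(1)}(f)}{\mu^{(0)}(f)}\leq\frac{\mu^{(2)}(f)}{\mu^{(1)}(f)}\leq\dots\leq\frac{\mu^{(n)}(f)}{\mu^{(n-1)}(f)}.
\end{equation}
Rees and Sharp \cite{RS} extended the underlying inequalities for mixed multiplicities to all Noetherian local rings.

We are concerned with the converse problem: which log-convex sequences $(\mu_0,\dots,\mu_n)$ of positive integers with $\mu_0=1$ are of the form $\mu^*(f)$? Write $q_i=\mu_i/\mu_{i-1}$. For $n=2$ all of them are (see Example \ref{plane}). If all the $q_i$ are integers, then the polynomial $x_1^{q_1+1}+\dots+x_n^{q_n+1}$ gives a solution, but these sequences have density zero. To our knowledge, the problem has remained open for $n\geq3$, even up to a set of density zero.

The closest result we know is the theorem of Huh \cite{Huh} that a log-concave sequence of positive integers is, up to a positive multiple, the multidegree of an irreducible subvariety of a product of two projective spaces. In our problem no multiple can be taken, since $\mu_0=1$, and the ideal has to be a Jacobian ideal. For Newton non-degenerate functions, Milnor numbers and polar invariants can be computed from the Newton polyhedron \cite{K,Sig}, but the formulas do not tell which values are taken. Exact values are a delicate matter: already for plane curves, the Milnor numbers of the deformations of a given singularity may have gaps \cite{GZ}.

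We prove that there is a constant $C_n$ such that every sequence satisfying
\begin{equation}\label{gap}
q_{i+1}\geq q_i+C_n,\qquad i=1,\dots,n-1,
\end{equation}
is equal to $\mu^*(f)$ for some polynomial $f$ (see Theorem \ref{main}). There is no condition on the multiplicity and no divisibility condition. Moreover, the {\L}ojasiewicz exponents of the general sections of $f$ differ from the numbers $q_i$ by at most $C_n$. Hence the proportion of log-convex sequences with $\mu_n\leq X$ that do not occur is $O(X^{-1/n})$ (see Corollary \ref{density}). For every $n\geq3$, infinitely many log-convex sequences do not occur (see Proposition \ref{obstruction}). We do not determine which of the sequences violating (\ref{gap}) occur, nor the least value of $C_n$.

The polynomial $f$ is built one variable at a time. At each step we add to the Newton polyhedron a shallow facet, whose face function is singular along a monomial curve. The position of this facet fixes the new Milnor number approximately. A single monomial lying above the facet then adjusts it in steps of one. This last device is in the spirit of the formulas of Iomdin \cite{Io} and Luengo \cite{Lu} for perturbations of non-isolated singularities.

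Section \ref{prelim} contains four lemmas on Milnor numbers and logarithmic gradients. The construction and the main theorem occupy Section \ref{construction}. In Section \ref{applications} we count the sequences obtained and exhibit sequences that do not occur.

\section{Milnor numbers and logarithmic gradients}\label{prelim}

For non-negative functions $u,v$ we write $u\lesssim v$ when $u\leq cv$ near the origin for some $c>0$, and $u\asymp v$ when $u\lesssim v\lesssim u$. The {\it {\L}ojasiewicz exponent} $\LL(f)$ is the infimum of the $\alpha$ such that $\Vert z\Vert^\alpha\lesssim\Vert\nabla f(z)\Vert$. We denote by $\LL^{(i)}(f)$ the {\L}ojasiewicz exponent of the restriction of $f$ to a general linear subspace of dimension $i$.

Given germs $f(z_1,\dots,z_p)$ and $F(z_1,\dots,z_p,y)$ vanishing at the origin, we set
$$
N_f=\sum_{i=1}^p\Big|z_i\frac{\partial f}{\partial z_i}\Big|,\qquad
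N'_F=|F|+\sum_{i=1}^p\Big|z_i\frac{\partial F}{\partial z_i}\Big|.
$$
The function $N_F$ is formed with all the variables of $F$, including $y$. The first lemma is well known; the same argument appears in \cite[Lemma 2.2]{Dz}.

\begin{lem}\label{arcs}
We have $|f|\lesssim N_f$ and $N_F\asymp N'_F$.
\end{lem}

\begin{proof}
By the valuative criterion for integral dependence \cite{LT}, it suffices to compare orders along an analytic arc $z(t)$ through the origin. We have
$$
t\frac{d}{dt}f(z(t))=\sum_{z_i\not\equiv0}\frac{tz_i'(t)}{z_i(t)}\Big(z_i\frac{\partial f}{\partial z_i}\Big)(z(t)).
$$
The factors $tz_i'/z_i$ are units, and the left hand side has the order of $f(z(t))$. So the least order among $f$ and the $z_i\partial f/\partial z_i$ is attained at least twice, and any one of these functions can be omitted without changing it. We apply this to $f$ and to $F$.
\end{proof}

If $\Phi$ is a finite set of polynomials, a {\it general member of $\Phi$} means a linear combination of its elements whose coefficients lie in a suitable dense Zariski open set. The next lemma is a logarithmic form of Teissier's idealistic Bertini theorem \cite{T76}.

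\begin{lem}\label{bertini}
Let $\Phi$ be a finite set of non-zero polynomials in $z_1,\dots,z_p$ vanishing at the origin, and let $f$ be a general member of $\Phi$. Then $|\varphi|\lesssim N_f$ for all $\varphi\in\Phi$.
\end{lem}

\begin{proof}
Let $\pi$ be a log resolution of the ideal generated by $\Phi$ and of the divisor $z_1\cdots z_p=0$. Around a point of $\pi^{-1}(0)$, take coordinates $t_1,\dots,t_p$ in which the normal crossing divisor is $t_1\cdots t_k=0$. The pull-back of the ideal is generated by a monomial $P$ in $t_1,\dots,t_k$. Write $f\circ\pi=Pg$. By Bertini's theorem, applied to the strata of the divisor, either $g(0)\neq0$ or $\partial g/\partial t_l(0)\neq0$ for some $l>k$. In the first case $|P|\lesssim|f\circ\pi|\lesssim N_f\circ\pi$, by Lemma \ref{arcs}. In the second case we use
$$
P\frac{\partial g}{\partial t_l}=\sum_i\frac{\partial\log(z_i\circ\pi)}{\partial t_l}\,\Big(z_i\frac{\partial f}{\partial z_i}\Big)\circ\pi.
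$$
The logarithmic derivatives are holomorphic, so again $|P|\lesssim N_f\circ\pi$. The lemma follows because $\pi$ is proper.
\end{proof}

\begin{lem}\label{perturb}
Suppose that $N_f\gtrsim\Vert z\Vert^A$ for some $A$. Let $h$ be a polynomial all of whose monomials are $o(N_f)$. Then $N_{f+h}\asymp N_f$ and $\mu(f+h)=\mu(f)$.
\end{lem}

\begin{proof}
Put $f_t=f+th$. We have $N_{f_t}\asymp N_f$, uniformly for $|t|\leq1$. Hence the multiplicity at the origin of the map $(z_1\partial f_t/\partial z_1,\dots,z_p\partial f_t/\partial z_p)$ is finite and independent of $t$. By additivity, it is the sum of the Milnor numbers of the restrictions of $f_t$ to all coordinate subspaces, the zero subspace counting $1$. Each summand is upper semicontinuous in $t$, so each one is constant.
\end{proof}

Let $f(z)$ have an isolated critical point at the origin and let $F(z,y)$ be a germ with $F(z,0)=f(z)$. For small $y$, the function $F(\cdot,y)$ has $\mu(f)$ critical points near the origin, counted with multiplicity. Let $\Delta_F(y)$ be the product of the values of $F(\cdot,y)$ at these points, and let $S(F)$ be the order of the holomorphic function $\Delta_F$. This is the intersection number of $F=0$ with the polar curve $\partial F/\partial z=0$. When $F$ has an isolated critical point, Teissier's formula \cite[Ch.~II, Proposition 1.2]{T73} reads
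\begin{equation}\label{teissier}
S(F)=\mu(F)+\mu(f).
\end{equation}

\begin{lem}\label{concave}
Let $g(z,y)$ be a polynomial and let $T\geq1$ be an integer. For all but finitely many $c\in\C$ we have
$$
S(f+cy^{T+1}g)\leq\Big(1+\frac1T\Big)S(f+cy^Tg).
$$
\end{lem}

\begin{proof}
The product of the $\mu(f)$ critical values of $f+sg(\cdot,y)$ is a convergent series $\sum c_{ab}s^ay^b$. For all but finitely many $c$, the number $S(f+cy^Tg)$ is the minimum of $aT+b$ over the pairs with $c_{ab}\neq0$, and likewise for $T+1$. Finally, $a(T+1)+b\leq(1+1/T)(aT+b)$.
\end{proof}

\section{Realization of log-convex sequences}\label{construction}

Let us fix $n\geq2$ and positive integers $\mu_0=1,\mu_1,\dots,\mu_n$. Put $d=\mu_1+1$. We carry out the construction in two settings at once. The first will be used when $d$ is large, and the second for the finitely many remaining values of $d$.
\begin{enumerate}
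\item[(I)] The variables are $x_1,\dots,x_m$, with $m=n$. We set $M_j=\mu_j$ and $\rho=1$.
\item[(II)] The variables are $x_0,x_1,\dots,x_m$, with $m=n-1$. We set $M_j=\mu_{j+1}$ and $\rho=d$.
\end{enumerate}
In both settings we put $Q_j=M_j/M_{j-1}+1$, for $j=1,\dots,m$, and we assume that
\begin{equation}\label{hyp}
Q_1\geq C,\qquad Q_{j+1}\geq Q_j+C\quad(1\leq j<m).
\end{equation}

A {\it constant} is a number depending only on $n$ and $\rho$. Two constants are chosen after all the others: first $\delta\geq1$, and last $C$, which is always supposed to be large enough. The constants implied by $O(\cdot)$ depend neither on $\delta$ nor on $C$. In contrast, the factors implied by $\lesssim$ may depend on the polynomials involved.

For $\xi\in\R^j_{\geq0}$ we denote by $|\xi|$ the sum of the coordinates of $\xi$. We fix closed convex cones $K_j\subseteq\R^j_{\geq0}$ with non-empty interior as follows. Let $K_1=\R_{\geq0}$. Given $K_j$, choose interior points $\xi^0,\xi^1,\dots,\xi^j$ of $K_j$ such that $\xi^1,\dots,\xi^j$ is a basis of $\R^j$ and
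$$
|\xi^0|=\tfrac12,\qquad|\xi^1|=\dots=|\xi^j|=\tfrac1{10}.
$$
Then choose $K_{j+1}$ so that $K_{j+1}\smallsetminus\{0\}$ lies in the interior of the cone spanned by
\begin{equation}\label{rays}
(\xi^1,\tfrac9{10}),\ \dots,\ (\xi^j,\tfrac9{10}),\ (0,1).
\end{equation}

The construction starts from a set $Z$ of monomials and an integer $A_1$. In setting (I) let $Z=\emptyset$ and $A_1=Q_1$. In setting (II) with $d=2$ let $Z=\{x_0^2\}$ and $A_1=Q_1$. In setting (II) with $d\geq3$ let
$$
a=\Big\lfloor\frac{(d-2)(Q_1-\delta)}d\Big\rfloor,\quad b=\frac{ad}{d-2},\quad Z=\{x_0^d,\,x_0^2x_1^a\},\quad A_1=M_1+d-1-ad.
$$
In this last case $\delta\leq Q_1-b<\delta+3$ and $A_1=Q_1+(d-2)(Q_1-b)$. In particular
\begin{equation}\label{bdelta}
b\leq A_1-\delta.
\end{equation}
In all cases $Q_1\leq A_1\leq Q_1+\rho(\delta+3)$.

\begin{defn}\label{adm}
Let $1\leq j\leq m$. Let $\Phi$ be the union of $Z$ and a finite set of non-zero polynomials in $x_1,\dots,x_j$, and let $f$ be a general member of $\Phi$. We call $\Phi$ {\it admissible of level $j$} when there are integers $A_2,\dots,A_j$ and a vector $w\in\R^j_{>0}$ with the following properties:
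\begin{enumerate}
\item[(a)] $\mu(f)=M_j\leq\rho A_1\cdots A_j$;
\item[(b)] $x_1^{A_1},\dots,x_j^{A_j}\in\Phi$, and $Q_i-1\leq A_i\leq Q_i+O(1)$ for $i\geq2$;
\item[(c)] $A_iw_i=1+O(1/A_i)$ for all $i$, and $w\cdot\beta\geq1$ for every monomial $x^\beta$ occurring in an element of $\Phi\smallsetminus Z$;
\item[(d)] $|x^\beta|\lesssim N_f^{\,w\cdot\beta}$ for all $\beta\in\Z^j_{\geq0}$ such that $\widehat\beta=(\beta_1/A_1,\dots,\beta_j/A_j)$ belongs to $K_j$.
\end{enumerate}
Here $x^\beta=x_1^{\beta_1}\cdots x_j^{\beta_j}$.
\end{defn}

By (\ref{hyp}) we have $C\leq A_1<\dots<A_j$, and $d\leq A_1$. So (b) and Lemma \ref{bertini} give
\begin{equation}\label{loj}
N_f\gtrsim\Vert x\Vert^{A_j},
\end{equation}
where the norm involves all the variables of $f$.

\begin{lem}\label{base}
The set $Z\cup\{x_1^{A_1}\}$ is admissible of level $1$.
\end{lem}

\begin{proof}
Take $w_1=1/A_1$. Properties (b) and (c) are clear, and (d) follows from Lemma \ref{bertini}. Property (a) needs a proof only in setting (II) with $d\geq3$. As a function of $x_0$, the polynomial $f$ then has one critical value of order $A_1$ in $x_1$, and $d-2$ critical values of order $b$. By (\ref{teissier}) we get $\mu(f)=A_1+(d-2)b-(d-1)=M_1$. This number is at most $dA_1$.
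\end{proof}

The next proposition is the inductive step.

\begin{prop}\label{step}
Let $\Phi$ be admissible of level $j<m$, with general member $f$. Then $\Phi$ is contained in an admissible set of level $j+1$ with the same $A_1,\dots,A_j$. Every monomial $x^\beta x_{j+1}^e$ occurring in one of the added polynomials satisfies $e\geq Q_{j+1}/4$ and
\begin{equation}\label{small}
|x^\beta x_{j+1}^e|\lesssim N_f^{\,\sigma}\,|x_{j+1}|^{(A_j+1)(1-\sigma)}\quad\text{for some }\sigma\in[0,\tfrac23].
\end{equation}
\end{prop}

\begin{proof}
We write $y=x_{j+1}$, $M=M_j$ and $Q=Q_{j+1}$. Since $QM=M_{j+1}+M_j$, formula (\ref{teissier}) shows that we must find $F$ with $S(F)=QM$.

\smallskip
{\it Step 1. The new polynomials.}
For $l=0,\dots,j$ define $\beta^l\in\Z^j_{\geq0}$ by $\beta^l_i=\lfloor A_i\xi^l_i\rfloor$. Then $\widehat{\beta^l}=\xi^l+O(1/C)$ belongs to $K_j$, and $\beta^1,\dots,\beta^j$ is a basis of $\R^j$. Let $t_1(\beta),\dots,t_j(\beta)$ be the coordinates of $\beta$ in this basis. The coordinates of a vector $\xi\in\R^j_{\geq0}$ in the basis $\xi^1,\dots,\xi^j$ add up to $10|\xi|$. So there is a constant $B$ such that
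\begin{equation}\label{coords}
\sum_lt_l(\beta)\geq9|\widehat\beta|,\qquad\sum_l|t_l(\beta)|\leq B|\widehat\beta|\qquad(\beta\in\R^j_{\geq0}).
\end{equation}
Fix a constant $\eta>0$ such that every $\xi$ with $\max_i|\xi_i-\xi^0_i|\leq(n+2)\eta$ lies in $K_j$ and satisfies $\frac25\leq|\xi|\leq\frac35$. Then fix integer constants
$$
E>\max\{B,\,5\rho(2^n/\eta)^j\},\qquad D\geq3(2E+1+2^{n+1}/\eta),
$$
and put $A^*=\lceil Q\rceil+D$.

By Bertrand's postulate we can choose distinct primes $u_1,\dots,u_j$ with $2^{-n}\eta A_i\leq u_i\leq\eta A_i$. Their product $U$ satisfies
\begin{equation}\label{range}
EU>5M,
\end{equation}
by property (a). Let $v_i$ be the least integer $\geq A^*w_iu_i$ that is not divisible by $u_i$, and let $k_i=v_i/u_i$. Thus
\begin{equation}\label{ki}
0\leq k_i-A^*w_i\leq\frac{2}{u_i}\leq\frac{2^{n+1}}{\eta A_i}.
\end{equation}
We grade the Laurent monomials by $\deg(x^\beta y^e)=k\cdot\beta+e$. The binomials
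$$
p_i=x_i^{u_i}y^{-v_i}-1,\qquad i=1,\dots,j,
$$
are homogeneous of degree $0$. By (c), all monomials occurring in $\Phi\smallsetminus Z$ have degree at least $A^*$.

The new polynomials depend on two integers $\tau$ and $r$, with $0\leq\tau\leq D+1$ and $1\leq r<EU$. Put $A=A^*-\tau$. For $l=0,\dots,j$ let $P_l=x^{\beta^l}y^{e_l}$, where the integers $e_l$ are determined by
$$
A-2E-1<\deg P_0\leq A-2E,\qquad A-E\leq\deg P_l<A-E+1\quad(l\geq1).
$$
Write $\nu=\deg P_0$. By the Chinese remainder theorem there is $\gamma\in\Z^j$ with $0\leq\gamma_i<u_i$ and $k\cdot\gamma\equiv r/U$ modulo $\Z$. Let $\psi_r$ be the product of $P_0x^\gamma$ with the power of $y$ for which $\deg\psi_r=\nu+r/U$. Let $\Phi(\tau,r)$ be obtained by adding to $\Phi$ the elements
\begin{equation}\label{new}
y^A,\qquad P_1,\dots,P_j,\qquad P_0p_i^2,\quad P_0p_i^{j+2}\quad(1\leq i\leq j),\qquad\psi_r.
\end{equation}
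Replacing $\tau$ by $\tau-1$ multiplies each of them by $y$.

Let $x^\beta y^e$ be a monomial occurring in (\ref{new}). By the choice of $\eta$ we have $\widehat\beta\in K_j$ and $|\widehat\beta|\leq\frac35$. Hence $\sigma=w\cdot\beta\leq\frac23$, by (c). The degree of the monomial exceeds $A-2E-1$, so (\ref{ki}) gives
\begin{equation}\label{height}
e\geq A^*(1-\sigma)-\tau-\frac D3\geq(A^*-D-3\tau)(1-\sigma)\geq(Q-3\tau)(1-\sigma).
\end{equation}
For large $C$ we have $Q-3\tau\geq\max\{A_j+1,3Q/4\}$. So $e\geq Q/4$, and the elements (\ref{new}) are polynomials divisible by $y$. Together with (d), this also proves (\ref{small}).

Let $F$ be a general member of $\Phi(\tau,r)$. Its restriction to $y=0$ is a general member $f$ of $\Phi$. The set $\Phi(\tau,r)$ contains a power of each variable, so $F$ has an isolated critical point, by Lemma \ref{bertini}. We put $S(\tau,r)=S(F)$.

\smallskip
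{\it Step 2. The choice of $\tau$.}
At a critical point of $F(\cdot,y)$ we have $|F|=N'_F\gtrsim|y|^A$, by Lemmas \ref{arcs} and \ref{bertini}. Hence $S(\tau,r)\leq AM$, and in particular $S(D+1,1)<QM$.

Suppose that $\tau=0$. At a critical point of $F(\cdot,y)$, each $x_i\partial f/\partial x_i$ equals a fixed linear combination of the monomials occurring in (\ref{new}). By (d) and (\ref{height}), each of these is $\lesssim N_f^{\,\sigma}|y|^{Q(1-\sigma)}$ for some $\sigma<1$. Therefore $N_f\lesssim|y|^Q$ at these points. Then $|F|\lesssim|y|^Q$ there too, because $|f|\lesssim N_f$. Thus $S(0,1)\geq QM$.

From now on, let $\tau$ be the least integer in $[0,D+1]$ such that $S(\tau,1)\leq QM$. We claim that
\begin{equation}\label{close}
0\leq QM-S(\tau,1)\leq4M.
\end{equation}
If $\tau=0$ the difference vanishes. If $\tau\geq1$, then Lemma \ref{concave} with $T=\lceil Q/4\rceil$ gives
$$
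QM<S(\tau-1,1)\leq\Big(1+\frac4Q\Big)S(\tau,1)\leq S(\tau,1)+4M.
$$

\smallskip
{\it Step 3. The choice of $r$.}
We now prove that
\begin{equation}\label{unit}
S(\tau,r)=S(\tau,1)+r-1\qquad(1\leq r<EU).
\end{equation}
Choose a general member $F_0$ of $\Phi(\tau,r)\smallsetminus\{\psi_r\}$, a set which does not depend on $r$, and $c\neq0$, in such a way that $F_0+c\psi_r$ is a general member of $\Phi(\tau,r)$ for every $r$. Fix $r$ and put $F_s=F_0+sc\psi_r$, for $0\leq s\leq1$. The estimates below are uniform in $s$ unless $s$ is specified.

For small $y\neq0$ choose a root $y^{1/U}$ and set $x_i=y^{k_i}X_i$, for $1\leq i\leq j$. Then $p_i=X_i^{u_i}-1$. On bounded sets of values of $X$, and with $x_0=0$ in setting (II), we have
\begin{equation}\label{rescale}
y^{-\nu}F_s=G(X)+sc\,y^{r/U}X^{\beta^0+\gamma}+R,\qquad|R|\lesssim|y|^E,
\end{equation}
where $R$ is a polynomial in $X$ and $y^{1/U}$, and
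$$
G=X^{\beta^0}\sum_{i=1}^j\big(c_ip_i^2+c_i'p_i^{j+2}\big),\qquad c_1\cdots c_j\neq0.
$$
The $U$ solutions of $p_1=\dots=p_j=0$ are non-degenerate critical points of $G$, with critical value $0$. Choose $\theta\in(0,1)$ so that $G$ has no other critical point in the compact set $W=\{\max_i|p_i|\leq\theta\}$. For small $y$, the function (\ref{rescale}) has exactly $U$ critical points in $W$. They are non-degenerate and lie at distance $\lesssim|y|^{r/U}$ from those of $G$. In setting (II) they are also non-degenerate as critical points of $F_s(\cdot,y)$ in the variables $x_0,\dots,x_j$, because $F_s$ has no term linear in $x_0$ and $\partial^2F_s/\partial x_0^2\neq0$ there.

We call these $U$ critical points {\it special}. Since $r/U<E$, equation (\ref{rescale}) shows that $|F_1|\asymp|y|^{\nu+r/U}$ at each special point of $F_1(\cdot,y)$. Let $\Pi_s(y)$ be the product of the values of $F_s(\cdot,y)$ at its $M-U$ remaining critical points near the origin. Then
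\begin{equation}\label{product}
|\Delta_{F_1}(y)|\asymp|y|^{U\nu+r}\,|\Pi_1(y)|.
\end{equation}

We claim that at every non-special critical point of $F_s(\cdot,y)$ we have
\begin{equation}\label{negligible}
|\psi_r|\lesssim|y|^{1/U}N'_{F_0}.
\end{equation}
If $X\notin W$, then $|X^\gamma|\leq(1+\max_i|p_i|)^j\lesssim\max_i|p_i|^{j+2}$. Hence $|\psi_r|\lesssim|y|^{1/U}\max_i|P_0p_i^{j+2}|$, and (\ref{negligible}) follows from Lemmas \ref{arcs} and \ref{bertini}.

If $X\in W$, then we are in setting (II) with $d\geq3$, and $x_0\neq0$. The equation $\partial F_s/\partial x_0=0$ gives $|x_0|^d\asymp|x_1|^b\asymp|y|^{k_1b}$. By (c) and (\ref{ki}) we have $k_1A_1=A^*+O(A^*/A_1)$ and $k_1\geq A^*/(2A_1)$. So, by (\ref{bdelta}),
$$
k_1b\leq A^*-\Big(\frac\delta2-O(1)\Big)\frac{A^*}{A_1}.
$$
Since $A^*\geq A_1$, we can fix the constant $\delta$ so that $k_1b\leq A^*-D-2E-2\leq\nu$ at every level $j$. This is the only requirement on $\delta$. Then $|\psi_r|\lesssim|y|^{\nu+1/U}\lesssim|y|^{1/U}|x_0|^d$. As $x_0^d\in\Phi$, we get (\ref{negligible}) again.

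Because $\psi_r$ is a monomial, we have $|N'_{F_s}-N'_{F_0}|\lesssim|\psi_r|$. So at the non-special critical points $|F_s|=N'_{F_s}\asymp N'_{F_0}\gtrsim|y|^A$, and $|\psi_r/F_s|\lesssim|y|^{1/U}$. Fix $y$. The critical points are continuous algebraic functions of $s$. Outside finitely many values of $s$, the derivative of each critical value is the value of $c\psi_r$ at the critical point. Hence
$$
\Big|\frac{d}{ds}\log\Pi_s(y)\Big|\lesssim|y|^{1/U},
$$
and so $|\Pi_1|\asymp|\Pi_0|$. The function $\Pi_0$ does not depend on $r$. Thus (\ref{product}) proves (\ref{unit}).

We take $r=1+QM-S(\tau,1)$. This is an integer, and $1\leq r\leq5M<EU$, by (\ref{close}) and (\ref{range}). Then $S(\tau,r)=QM$, which means that $\mu(F)=M_{j+1}$.

\smallskip
{\it Step 4. The set $\Phi(\tau,r)$ is admissible.}
Put $A_{j+1}=A$. We have $Q-1\leq A\leq Q+D+1$ and $M_{j+1}=(Q-1)M\leq AM$. So (a) and (b) hold.

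Let $\lambda\in\R^j$ be defined by $\lambda\cdot\beta^l=A-\deg P_l$, for $l=1,\dots,j$. These values lie in $(E-1,E]$. So (\ref{coords}) gives
$$
8E|\widehat\beta|\leq(9E-B)|\widehat\beta|\leq\lambda\cdot\beta\leq BE|\widehat\beta|\qquad(\beta\in\R^j_{\geq0}).
$$
We define the new weights by $w'=\frac1A(k+\lambda,1)$. The $w'$-weight of $x^\beta y^e$ is
$$
\frac{\deg(x^\beta y^e)+\lambda\cdot\beta}{A}.
$$
It equals $1$ for $y^A,P_1,\dots,P_j$. It is at least $1$ for the monomials occurring in $\Phi\smallsetminus Z$, whose degree is at least $A^*$. The remaining monomials of (\ref{new}) have degree greater than $A-2E-1$ and $|\widehat\beta|\geq\frac25$. For them $\lambda\cdot\beta\geq3E\geq2E+1$, so their weight is also at least $1$. Moreover $Aw'_{j+1}=1$, and (\ref{ki}) gives
$$
A_iw_i'=\frac{A^*}{A}A_iw_i+O(1/A)=1+O(1/A_i)\qquad(i\leq j).
$$
This proves (c).

Divide the coordinates of the exponents of $P_1,\dots,P_j,y^A$ by $A_1,\dots,A_{j+1}$, respectively. The resulting vectors differ from those in (\ref{rays}) by $O(1/C)$. So for large $C$ the cone they span contains $K_{j+1}$. Hence any $\beta\in\Z^{j+1}_{\geq0}$ with $\widehat\beta\in K_{j+1}$ is a non-negative combination of the exponents of $P_1,\dots,P_j,y^A$, and the coefficients add up to $w'\cdot\beta$. Each of these $j+1$ monomials is $\lesssim N_F$, by Lemma \ref{bertini}. This proves (d).
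\end{proof}

We can now prove the converse to Teissier's inequalities.

\begin{thm}\label{main}
For every $n\geq2$ there is a constant $C_n$ with the following property. Let $\mu_0=1,\mu_1,\dots,\mu_n$ be positive integers whose quotients $q_i=\mu_i/\mu_{i-1}$ satisfy
$$
q_{i+1}\geq q_i+C_n,\qquad i=1,\dots,n-1.
$$
Then there is a polynomial $f:(\C^n,0)\to(\C,0)$ with an isolated critical point such that
$$
\mu^{(i)}(f)=\mu_i\qquad\text{and}\qquad q_i\leq\LL^{(i)}(f)\leq q_i+C_n,
$$
for all $i=1,\dots,n$.
\end{thm}

\begin{proof}
Let $C'$ be the constant $C$ of setting (I), which depends only on $n$. If $d\geq C'$ we work in setting (I). Otherwise we work in setting (II). Only finitely many values of $d$ are then involved, and $Q_1=q_2+1\geq C_n$. So we can choose $C_n$ in such a way that (\ref{hyp}) holds in all cases.

Lemma \ref{base} and Proposition \ref{step} give admissible sets $\Phi_1\subset\dots\subset\Phi_m$ of levels $1,\dots,m$. Let $f$ be a general member of $\Phi_m$ and let $f_j$ be its restriction to $x_{j+1}=\dots=x_m=0$. This is a general member of $\Phi_j$.

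Fix $j\geq1$. Denote by $x'$ the variables of $f_j$ and put $x''=(x_{j+1},\dots,x_m)$. We show, by induction on $l\geq j$, that every monomial of $f_l-f_j$ is $o(N_{f_j})$ on the set
$$
\{\,|x_i|\leq\Vert x'\Vert\ \text{ for all } i>j\,\}.
$$
If this holds for $l$, then $N_{f_l}\lesssim N_{f_j}$ on that set. By (\ref{small}), (\ref{loj}) and the inequality $A_l\geq A_j$, every monomial of $f_{l+1}-f_l$ is then
$$
\lesssim N_{f_j}^{\,\sigma}\Vert x'\Vert^{(A_j+1)(1-\sigma)}\lesssim\Vert x'\Vert^{1/3}N_{f_j},
$$
which completes the induction. Taking $x_i=\Vert x'\Vert$ for all $i>j$, we find that
\begin{equation}\label{tail}
|(x')^{\beta'}|\,\Vert x'\Vert^{|\beta''|}=o(N_{f_j})
\end{equation}
for every monomial $(x')^{\beta'}(x'')^{\beta''}$ of $f-f_j$.

Let $i$ be the number of variables of $f_j$, so that $M_j=\mu_i$ and $Q_j=q_i+1$. A general linear subspace of dimension $i$ is the graph $x''=\Lambda x'$ of a linear map. The restriction of $f$ to it is $g=f_j+h$, where every monomial of $h$ is $o(N_{f_j})$, by (\ref{tail}). Lemma \ref{perturb} gives $\mu^{(i)}(f)=\mu(g)=\mu(f_j)=\mu_i$. It also gives
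$$
\Vert x'\Vert\,\Vert\nabla g\Vert\gtrsim N_g\gtrsim\Vert x'\Vert^{A_j}.
$$
So $\LL^{(i)}(f)\leq A_j-1\leq q_i+C_n$, after enlarging $C_n$.

This covers all values of $i$ except $i=1$ in setting (II). There $f$ contains $x_0^d$ and, for large $C$, all its other monomials have degree greater than $d$. So $\mu^{(1)}(f)=\LL^{(1)}(f)=d-1=q_1$.

It remains to see that $q_i\leq\LL^{(i)}(f)$. By \cite{LT} we can write $\LL(g)=s/t$ with $\m^s\subseteq\overline{J(g)^t}$. The monotonicity of mixed multiplicities gives $t\,e_i(J(g))\leq s\,e_{i-1}(J(g))$, that is, $t\mu_i\leq s\mu_{i-1}$.
\end{proof}

\section{Applications to sequences of mixed multiplicities}\label{applications}

Taking Jacobian ideals in Theorem \ref{main}, we obtain a converse to the inequalities of Teissier, Rees and Sharp inside the fixed ring $\O_n$.

\begin{cor}\label{ideals}
Every sequence of positive integers $(1,\mu_1,\dots,\mu_n)$ satisfying \textnormal{(\ref{gap})} is equal to $(e_0(I),\dots,e_n(I))$, for some ideal $I\subseteq\O_n$ of finite colength generated by $n$ elements.
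\end{cor}

Let $\Sigma_n(X)$ denote the set of log-convex sequences of positive integers $(1,\mu_1,\dots,\mu_n)$ with $\mu_n\leq X$.

\begin{cor}\label{density}
Fix $n\geq2$. The proportion of elements of $\Sigma_n(X)$ that are not of the form $\mu^*(f)$ is $O(X^{-1/n})$, as $X\to\infty$.
\end{cor}

\begin{proof}
Let $Y=2^{-n}(X/2)^{1/n}$. Any choice of integers $\mu_i$ with $2^{i^2}Y^i\leq\mu_i\leq2^{i^2+1}Y^i$, for $i=1,\dots,n$, gives an element of $\Sigma_n(X)$. So $\Sigma_n(X)$ has at least $cX^{(n+1)/2}$ elements for large $X$, where $c>0$ depends only on $n$.

By log-convexity, every element of $\Sigma_n(X)$ satisfies $\mu_i\leq X^{i/n}$ for all $i$. If it is not of the form $\mu^*(f)$, then Theorem \ref{main} gives an index $1\leq i<n$ such that
$$
0\leq\frac{\mu_{i+1}}{\mu_i}-\frac{\mu_i}{\mu_{i-1}}<C_n.
$$
The middle expression decreases by at least $1/\mu_{i-1}$ when $\mu_i$ increases by $1$. So, once the other terms are fixed, there are at most $C_nX^{(i-1)/n}+1$ choices for $\mu_i$. The number of exceptions is therefore $O(X^{(n+1)/2-1/n})$.
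\end{proof}

\begin{ex}\label{plane}
For $n=2$ there are no exceptions. Let $d\geq2$ and $k\geq0$, and let $f$ be the product of $x^2+y^{k+2}$ and $d-2$ general linear forms. Then $\mu^*(f)=(1,\,d-1,\,(d-1)^2+k)$.
\end{ex}

In higher dimensions the inequalities (\ref{logconvex}) alone are not sufficient.

\begin{prop}\label{obstruction}
Let $n\geq3$, let $f\in\O_n$ have an isolated critical point and let $q=\mu^{(1)}(f)$. If $\mu^{(2)}(f)>q^2$, then $\mu^{(3)}(f)\geq q^3+3q$. In particular, for $q\geq2$ no log-convex sequence beginning with
$$
(1,\ q,\ q^2+1,\ \mu_3),\qquad q^3+2q<\mu_3<q^3+3q,
$$
is of the form $\mu^*(f)$.
\end{prop}

\begin{proof}
Passing to a general section, we may assume that $n=3$. If the initial form of $f$ were reduced, a general plane section of $f$ would be an ordinary point of multiplicity $q+1$, and $\mu^{(2)}(f)$ would be $q^2$. So the initial form is divisible by $P^2$, for some form $P$ of degree $k$ with $1\leq k\leq(q+1)/2$. Hence
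$$
J(f)\subseteq I=P\m^{q-k}+\m^{q+1}.
$$
Blow up the origin, and let $H$ be the exceptional plane. The pull-back of $I$ is the product of $\O(-qH)$ and the ideal of the curve $\Gamma=\{P=0\}\subset H$. This curve is a local complete intersection. We have $H\cdot\Gamma=-k$, and the normal bundle of $\Gamma$ has degree $k^2-k$. Now blow up $\Gamma$, let $H'$ be the new exceptional divisor, and keep the letter $H$ for the pull-back of $H$. Then
$$
H^3=1,\qquad H^2H'=0,\qquad HH'^2=k,\qquad H'^3=k-k^2.
$$
Therefore
$$
\mu(f)\geq e(I)=(qH+H')^3=q^3+k(3q+1-k)\geq q^3+3q.
$$
Finally, the four displayed terms form a log-convex sequence, since $(q^2+1)^2/q\leq q^3+2q+1$.
\end{proof}

\begin{rem}
Each of these sequences of four terms extends to a log-convex sequence of any length. So $C_n$ cannot be taken to be $0$ when $n\geq3$. The first of them is $(1,2,5,13)$. We do not know whether $C_n$ can be chosen independently of $n$.
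\end{rem}

\end{document}
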